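\documentclass[letterpaper,abstract=true]{scrartcl}
\usepackage[margin=2.5cm,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand*{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Af}{\mathfrak A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hb}{\mathbf H}
\newcommand{\po}{\mathsf p}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dd}{\,\mathrm d}
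\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vac}[1]{\langle#1\rangle_\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Maximal Non-Invariance of the CAR Algebra under Continuum Fermion Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-relativistic fermions in $\R^d$ with a nonzero decaying pair potential. We prove that, at every time $t\neq0$, no element of the CAR algebra approximates an evolved CAR observable better than a scalar does. In particular, the CAR algebra meets its image under the dynamics only in the scalars. The result covers atoms and molecules with Coulomb forces, as well as smooth short-range interactions on the line. For more general dispersion relations and merely measurable nonconstant pair potentials, and also for the attractive Coulomb interaction, we show that every non-scalar observable has a norm-discontinuous orbit and lies outside the CAR algebra at all but countably many times.
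\end{abstract}

\section{Introduction}

An infinitely extended Fermi system is usually described by the CAR algebra $\Af$ over its one-particle space. The standard theory of ground states and KMS states \cite{BR2} applies when the Heisenberg evolution $\tau_t$ makes $\Af$ a $C^*$-dynamical system, that is, when
\begin{equation}\label{eq:cstar}
\tau_t(A)\in\Af\quad(t\in\R)
\qquad\text{and}\qquad
\lim_{t\to0}\norm{\tau_t(A)-A}=0
\end{equation}
for every $A\in\Af$. Free fermions have both properties. For interacting fermions in the continuum, failure has long been expected, because a bounded region can hold any number of particles and can thus exert an arbitrarily large force \cite[Sec.~6.3]{BR2}.

Positive results therefore modify the interaction, the class of states or the algebra. With an ultraviolet cutoff in the interaction, \eqref{eq:cstar} was established in \cite{NT,GNRS,HLS}. Without a cutoff, Lemm, Lu and Singh \cite{LLS} recently proved a one-dimensional Lieb--Robinson bound for states with controlled local moments. For bosons, where the Weyl algebra is not invariant even for finitely many degrees of freedom \cite{FV}, Buchholz \cite{Buc} found an invariant extension of the resolvent algebra. Its fermionic counterpart was constructed in \cite{Sie24}.

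The expected failure of \eqref{eq:cstar} was proved by Siebert \cite{Sie26}, whose paper is our starting point. He constructs particular observables $a^*(f_1)a(f_2)$, $a^*(f)a(f)$ and $a^*(f)$ whose orbits are discontinuous, and deduces that they leave $\Af$ for Lebesgue-almost every $t$. To our knowledge this is the strongest result so far. It does not decide invariance at any prescribed time, and it leaves room for a large subalgebra on which \eqref{eq:cstar} holds. Its hypotheses also exclude non-relativistic particles on the line and pair potentials that are unbounded below.

In this paper we address these points for Hamiltonians with $n$-particle sectors
\begin{equation}\label{eq:Hn}
H_n=\sum_{j=1}^n\bigl(\omega(\po_j)+U(x_j)\bigr)+\sum_{i\neq j}W(x_i-x_j),
\qquad \po=-i\nabla .
\end{equation}
For $\omega(p)=p^2$ in any dimension, and a class of decaying potentials with $W\neq0$, we prove
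\begin{equation}\label{eq:dist}
\dist\bigl(\tau_t(A),\Af\bigr)=\dist(A,\C\one)
\qquad\text{for every }A\in\Af\text{ and every }t\neq0 .
\end{equation}
Since $\tau_t$ is isometric and fixes the scalars, this is the largest value the distance can have.

We also strengthen the theorem of \cite{Sie26} in its full generality. We remove its continuity assumption on $W$ and its local propagation hypothesis on $U$. We obtain discontinuity of every non-scalar observable, with an explicit lower bound, and we reduce the exceptional null set of times to a countable set.

Section~\ref{sec:setup} contains the hypotheses, examples and results. The proofs are in Section~\ref{sec:proofs}, which opens with a description of the method. The main theorem is proved in Section~\ref{sec:mainproof}.

\section{Setup and Main Results}\label{sec:setup}

\subsection{Fock space and the CAR algebra}

Let $\fh=L^2(\R^d)$, $\Fc_n=\bigwedge^n\fh$ and $\Fc=\bigoplus_{n\geq0}\Fc_n$, with vacuum vector $\Omega$. The creation and annihilation operators $a^*(f),a(f)$, $f\in\fh$, generate the CAR algebra $\Af\subset\mathcal B(\Fc)$. CAR algebras over $L^2$-spaces of open sets are simple and separable \cite[Sec.~5.2.2]{BR2}. We write $\Af^0$ for the gauge-invariant subalgebra and $\vac A=\langle\Omega,A\Omega\rangle$.

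Functions are identified with multiplication operators, and $\Gamma$, $\dG$ denote second quantization. A unitary $u$ on $\fh$ defines the automorphism
\[
\alpha_u(A)=\Gamma(u)A\Gamma(u)^*,\qquad \alpha_u(a(f))=a(uf).
\]

Let $J\colon\Fc_k\otimes\Fc_n\to\Fc_{k+n}$ be $\binom{n+k}{k}^{1/2}$ times the antisymmetrizing projection, and put $\Phi\wedge\Psi=J(\Phi\otimes\Psi)$. Then
\[
f_1\wedge\dots\wedge f_k\wedge\Psi=a^*(f_1)\cdots a^*(f_k)\Psi .
\]
We have $\norm J\leq(n+k)^{k/2}$. For any measurable $K\subset\R^d$, the map $J$ is isometric on functions supported in $K^k\times(K^c)^n$. For open $O\subset\R^d$, let $\Dc(O)$ be the span of $\Omega$ and all $f_1\wedge\dots\wedge f_k$ with $f_i\in C_c^\infty(O)$. We set $\Dc=\Dc(\R^d)$.

\subsection{The Hamiltonian and the assumptions}

Throughout, $U$ and $W$ are real and $W$ is even. We use two sets of assumptions. The first consists of Hypotheses A--C of \cite{Sie26}. We write $\langle p\rangle=(1+|p|^2)^{1/2}$.

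\begin{hyp}[General dispersion relation]\label{hyp:A}
\leavevmode
\begin{enumerate}
\item The function $\omega$ is measurable and even, and $0\leq\omega(p)\leq C\langle p\rangle^\nu$ with $0<\nu\leq\min\{2,d\}$. For real $\chi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:comm}
\norm{[\omega(\po),\chi]f}\leq C_\chi\norm{(\omega(\po)+1)^{1/2}f},\qquad f\in C_c^\infty(\R^d).
\end{equation}
\item $W\in L^2+L^\infty$ is bounded below.
\item $U\in L^1_{\rm loc}$, and $U_-$ is form bounded by $\omega(\po)$ with relative bound less than one.
\end{enumerate}
\end{hyp}

\begin{hyp}[Schr\"odinger operators with decaying potentials]\label{hyp:B}
\leavevmode
\begin{enumerate}
\item $\omega(p)=p^2$, $W$ is bounded below, and $U_-$ is infinitesimally $\Delta$-bounded.
\item Each $V\in\{U,W\}$ can be written as $V_{\rm s}+V_{\rm l}$, where $V_{\rm s}\in L^2_{\rm loc}$, $V_{\rm l}\in C^1(\R^d)$ vanishes at infinity, and for some $\delta\in(0,1)$ and all large $|x|$,
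\[
|V_{\rm s}(x)|\leq C|x|^{-1-\delta},\qquad |\nabla V_{\rm l}(x)|\leq C|x|^{-3/2-\delta}.
\]
\item If $d=1$, then $U_{\rm l}=W_{\rm l}=0$ and $W\in H^m(\R)$ for all $m$.
\end{enumerate}
\end{hyp}

\begin{ex}
Hypothesis~\ref{hyp:A} allows $\omega(p)=\langle p\rangle$ for $d\geq1$ and $\omega(p)=p^2$ for $d\geq2$ \cite[Example~2.1]{Sie26}. By Hardy's inequality, Hypothesis~\ref{hyp:B} holds in $d=3$ for $W(x)=g/|x|$, $g>0$, with $U$ a finite sum of Coulomb potentials of arbitrary signs and centres. It also allows $W(x)=g|x|^{-\beta}$ with $\frac12<\beta<\frac d2$. In $d\geq2$ it allows all bounded measurable potentials that are $O(|x|^{-1-\delta})$, and in $d=1$ all Schwartz potentials.
\end{ex}

Under either hypothesis, \eqref{eq:Hn} is defined as a form sum on the unsymmetrized space $L^2(\R^{dn})$. We denote its closed form by $\Ec_n$ and put $h=H_1$. The restrictions to the sectors $\Fc_n$ define
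\[
\Hb=\bigoplus_{n\ge0}H_n,\qquad \tau_t(A)=e^{it\Hb}Ae^{-it\Hb}.
\]

\subsection{Main results}

Our main result says that replacing a CAR observable by its vacuum expectation can only bring it closer to an evolved observable.

\begin{thm}[Every nonzero time]\label{thm:main}
Assume Hypothesis~\ref{hyp:B}, with $W$ not almost everywhere zero. Then
\begin{equation}\label{eq:main}
\norm{\tau_t(A)-B}\geq\norm{A-\vac B\one}
\qquad\text{for all }A,B\in\Af\text{ and all }t\neq0 .
\end{equation}
\end{thm}

For example, if $\norm f=1$, the projection $A=a^*(f)a(f)$ satisfies $\norm{\tau_t(A)-A}=1$ for every $t\neq0$.

\begin{cor}[Maximal non-invariance]\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, let $t\neq0$.
\begin{enumerate}
\item The identity \eqref{eq:dist} holds. In particular, $\tau_t(\Af)\cap\Af=\C\one$.
\item For every state $\varphi$ on $\Af$ there is a state $\psi$ on $\mathcal B(\Fc)$ such that $\psi(A)=\vac A$ and $\psi(\tau_t(A))=\varphi(A)$ for all $A\in\Af$.
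\end{enumerate}
\end{cor}

By (ii), a state that looks like the vacuum on $\Af$ at time zero may look like any state at time $t$.

In the general setting, \eqref{eq:main} holds in the limit of short times.

\begin{thm}[Discontinuity of every observable]\label{thm:short}
Assume one of the following.
\begin{enumerate}[label=\upshape(\alph*)]
\item Hypothesis~\ref{hyp:A} holds and $W$ is not almost everywhere constant.
\item $d=3$, $\omega(p)=p^2$, $U\in L^2+L^\infty$ and $W(x)=-g/|x|$ with $g>0$.
\end{enumerate}
Then
\[
\liminf_{t\to0,\ t\neq0}\norm{\tau_t(A)-B}\geq\norm{A-\vac B\one}
\qquad\text{for all }A,B\in\Af .
\]
In particular, the scalars are the only elements of $\Af$ with a norm-continuous orbit.
\end{thm}

In case (b), $\Ec_n$ is closed on $H^1(\R^{3n})$ by Hardy's inequality. Case (a) contains \cite[Theorem~2.4]{Sie26}. For the observables treated there, it gives the lower bound $1$ for all normalized test functions and along every sequence of nonzero times tending to zero.

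\begin{cor}[Countably many exceptional times]\label{cor:countable}
Under the assumptions of Theorem~\ref{thm:short}, there is a countable set $\mathcal T\subset\R$ such that
\[
\dist\bigl(\tau_t(A),\Af\bigr)\geq\tfrac12\norm{A-\vac A\one}
\qquad\text{for all }A\in\Af\text{ and }t\notin\mathcal T .
\]
In particular, $\tau_t(\Af)\cap\Af=\C\one$ for $t\notin\mathcal T$.
\end{cor}

\begin{rem}
The exceptional set can be infinite. If $\omega=0$, $U=0$ and $W=\pi\one_{\{|x|<1\}}$, then $\Hb$ has spectrum in $2\pi\Z$, so $\tau_t$ is the identity for $t\in\Z$. Thus Theorem~\ref{thm:main} is false under Hypothesis~\ref{hyp:A} alone. Nonconstancy of $W$ is also needed in Theorem~\ref{thm:short}, because a constant $W$ does not affect the dynamics on $\Af^0$ \cite[Proposition~2.6]{Sie26}. We do not decide whether nonzero exceptional times occur for $\omega(p)=\langle p\rangle$ or in case (b).
\end{rem}

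\section{Proofs}\label{sec:proofs}

Both theorems are proved by adding to a given vector a cluster of $n$ particles that the observables under consideration do not detect. Within a time of order $1/n$, the cluster multiplies each of the other orbitals by a phase function $u(x)$. The use of dense clusters on this time scale is due to \cite{Sie26}. We identify the phase exactly as $n\to\infty$. Products of its translates can be made to converge weakly to zero, and this replaces $B$ by $\vac B\one$.

For Theorem~\ref{thm:main} the evolution has to be followed up to a fixed time. We give the cluster a velocity of order $n$, so that it imprints its phase and then leaves. The phase is the integral of the potential along the trajectory, as in high-velocity scattering \cite{EW}, with the number of particles compensating for the short interaction time. Two points require work: no cluster particle may stay behind, and the exchange terms must be small while the cluster overlaps the other particles.

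Complex conjugation commutes with $\Hb$, preserves $\Af$ and fixes $\Omega$. It therefore suffices to consider $t>0$.

\subsection{Products of translated phases}

\begin{lem}[Dephasing]\label{lem:dephase}
\leavevmode
\begin{enumerate}
\item Let $u\colon\R^d\to\C$ be measurable, of modulus one and not almost everywhere constant. Let $Z\subset\R^d$ have null complement. There are functions $u_r$, each a finite product $\prod_iu(\cdot-z_i)$ with distinct $z_i\in Z$, such that $u_r\to0$ in the weak operator topology.
\item If unitaries $u_r$ on $\fh$ tend weakly to zero, then for $X\in\mathcal B(\Fc)$ and $B\in\Af$,
\[
\norm{X-\vac B\one}\leq\liminf_{r\to\infty}\norm{X-\alpha_{u_r}(B)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The periods $\{a:u(\cdot+a)=u\text{ a.e.}\}$ form a proper closed subgroup of $\R^d$, hence a null set. Let $z_i$ be standard Gaussian vectors and let $\epsilon_i$ be uniform on $\{0,1\}$, all independent. Put $u_r=\prod_{i\leq r}u(\cdot-z_i)^{\epsilon_i}$. For $g\in L^1$,
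\[
\mathbb E\Bigl|\int gu_r\Bigr|^2
=\iint g(x)\overline{g(x')}
\Bigl(\tfrac12+\tfrac12\,\mathbb E\bigl[u(x-z_1)\overline{u(x'-z_1)}\bigr]\Bigr)^r\dd x\dd x' .
\]
The expression in parentheses has modulus less than one unless $x-x'$ is a period. Hence the integral tends to zero. Along a diagonal subsequence, almost surely $\int gu_r\to0$ for all $g$ in a countable dense subset of $L^1$, and thus for all $g\in L^1$. Almost surely the $z_i$ are distinct and belong to $Z$.

(ii) Since $u_rf\to0$ weakly, $a(u_rf)\to0$ strongly. By normal ordering, $\alpha_{u_r}(B)\to\vac B\one$ weakly for polynomials $B$, and by density for all $B\in\Af$. The norm is weakly lower semicontinuous.
\end{proof}

\subsection{Dense clusters and their profiles}

We call $\phi\in C_c^\infty(\R^d)$ a \emph{window} if, for some $\kappa>0$, the functions $\phi_j(y)=e^{i\kappa j\cdot y}\phi(y)$, $j\in\Z^d$, are orthonormal. For $\ell>0$, a periodic partition of unity gives $\phi^\ell\in C_c^\infty((-\ell,\ell)^d)$ with $\sum_{l\in\Z^d}|\phi^\ell(y+\ell l)|^2=\ell^{-d}$. This is a window with $\kappa=2\pi/\ell$. So is $r^{-1/2}\sum_{i=1}^r\phi^\ell(\cdot-z_i)$ whenever the summands have disjoint supports.

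Given a window, put $\rho=|\phi|^2$ and $O=\R^d\setminus\supp\phi$. Let $\Lambda_n$ be the Slater determinant of $n$ of the orbitals $\phi_j$ with $j\in\{1,\dots,\lceil n^{1/d}\rceil\}^d$. Its density is $n\rho$.

We say that unit vectors $\Xi_n\in\Fc_{N_n}$, with $N_n/n\to1$, have as \emph{profile} a probability density $\mu$ if
\[
\Bigl\|\Bigl(\frac1n\dG(\chi)-\int\chi\mu\Bigr)\Xi_n\Bigr\|\to0
\qquad\text{for all real }\chi\in C_c^\infty(\R^d).
\]

Let $\Phi\in\Dc(O)$ be a normalized Slater determinant of $k\geq0$ orbitals. In a Slater determinant of $N$ orbitals, the variance of $\dG(b)$ is at most $N\norm b^2$ for bounded self-adjoint $b$. Hence $\Phi\wedge\Lambda_n$ has profile $\rho$. Its density is $O(n)$ and has fixed compact support, and its pair density is at most the product of the densities. If $\omega(p)\leq C\langle p\rangle^\nu$ with $\nu\leq d$, it follows as in \cite[Lemma~3.1]{Sie26} that
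\begin{equation}\label{eq:energy}
\Ec_{n+k}[\Phi\wedge\Lambda_n]\leq C\bigl(n^{1+\nu/d}+n+n^2\bigr)\leq C'n^2 .
\end{equation}

We write $Y=(y_j)_j$ for the variables of $\Xi_n$.

\begin{lem}[Law of large numbers]\label{lem:lln}
Let $\Xi_n$ have profile $\mu$.
\begin{enumerate}
\item If $g$ is a bounded continuous function from $\R^d$ to a Hilbert space, then
\[
\int\Bigl\|\frac1n\sum_jg(y_j)-\int g\mu\Bigr\|^2|\Xi_n(Y)|^2\dd Y\to0 .
\]
This applies to $g(y)=fV(y-\cdot)\in\fh$ if $V\in L^2+L^\infty$ and $f$ is bounded with compact support.
\item There are uniformly bounded functions $\epsilon_n(q)\geq0$, tending pointwise to zero, with the following property. If $g(x,y)=\int g_q(x)e^{iq\cdot y}\dd q$ with $\int\norm{g_q}\dd q<\infty$, then
\[
\Bigl\|J\Bigl[\Bigl(\frac1n\sum_jg(x,y_j)-\int g(x,y)\mu(y)\dd y\Bigr)\Xi_n(Y)\Bigr]\Bigr\|
\leq\int\norm{g_q}\,\epsilon_n(q)\dd q .
\]
\end{enumerate}
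\end{lem}

\begin{proof}
(i) The square root of the integral is a seminorm $d_n(g)\leq C\sup\norm g$. It tends to zero on finite sums of test functions times constant vectors, hence on all continuous $g$ with compact support. For $\chi\in C_c^\infty(\R^d;[0,1])$ we have
$\limsup_n d_n((1-\chi)g)\leq2\sup\norm g\,(1-\int\chi\mu)$, which can be made arbitrarily small. The last assertion follows from the continuity of translations in $L^2_{\rm loc}$.

(ii) The vector to be estimated equals
\[
\int a^*(g_q)\Bigl(\frac1n\sum_je^{iq\cdot y_j}-\int e^{iq\cdot y}\mu(y)\dd y\Bigr)\Xi_n\dd q .
\]
Take $\epsilon_n(q)=d_n(e^{iq\,\cdot})$ and use $\norm{a^*(g_q)}=\norm{g_q}$.
\end{proof}

\subsection{Proof of the short-time theorem}

In this subsection we make the assumptions of Theorem~\ref{thm:short} and write $\Xi(s)=e^{-isH_N}\Xi$. Let $T\colon L^2(\R^{dN})\to L^2(\R^{dN'})$ be bounded, and suppose that $T$ and $T^*$ are also bounded between the form domains. For $\Xi,\Xi'$ in the form domains,
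\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm ds}\langle\Xi'(s),T\Xi(s)\rangle
=i\Ec_{N'}\bigl(\Xi'(s),T\Xi(s)\bigr)-i\Ec_N\bigl(T^*\Xi'(s),\Xi(s)\bigr).
\end{equation}
This is clear on the operator domains, and its integrated version extends by continuity in the form norms.

The next lemma is a variant of the leakage estimate \cite[Lemma~3.2]{Sie26}.

\begin{lem}[Transport estimate]\label{lem:transport}
Let $\Xi\in\Fc_N$ lie in the form domain, with $\langle\Xi(s),\dG(\omega(\po)+1)\Xi(s)\rangle\leq E$ for all $s$. If $\chi$ is the sum of a real test function and a constant, then
\[
\norm{[\chi(y_j),e^{-isH_N}]\Xi}\leq C_\chi|s|\sqrt{E/N},\qquad j=1,\dots,N.
\]
\end{lem}

\begin{proof}
We may drop the constant. Since $C_c^\infty$ is a core for $\omega(\po)$, \eqref{eq:comm} shows that $\chi$ is bounded on the domain of $\omega(\po)$. By interpolation it is bounded on the domain of $\omega(\po)^{1/2}$. Thus \eqref{eq:deriv} applies to $T=\chi(y_j)$ and any $\Xi'$ in the unsymmetrized form domain. The potentials cancel, so the derivative is $i\langle\Xi'(s),[\omega(\po_j),\chi(y_j)]\Xi(s)\rangle$, with the commutator extended by \eqref{eq:comm}. By antisymmetry of $\Xi(s)$, its modulus is at most $C_\chi\norm{\Xi'}\sqrt{E/N}$. Integrate and take the supremum over $\Xi'$.
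\end{proof}

\begin{prop}[Phase generated by a resting cluster]\label{prop:rest}
Fix a window and $\theta>0$. Put $v=e^{-2i\theta W*\rho}$ and $n=\lfloor\theta/t\rfloor$. Let $A$ be a polynomial in $a(f),a^*(f)$ with $f\in C_c^\infty(O)$, and let $\Phi\in\Dc(O)$. Then
\[
\lim_{t\downarrow0}\norm{\tau_t(\alpha_v(A))(\Phi\wedge\Lambda_n)-(A\Phi)\wedge\Lambda_n}=0 .
\]
\end{prop}

\begin{proof}
The map $\Phi\mapsto\Phi\wedge\Lambda_n$ is isometric on $\Dc(O)$ and intertwines these polynomials. Let $f\in C_c^\infty(O)$ be normalized. We claim that
\begin{equation}\label{eq:weak}
\bigl\langle\Xi',\bigl(\tau_t(a^*(vf))-a^*(f)\bigr)\Xi\bigr\rangle\to0
\qquad\text{for }\Xi=\Phi\wedge\Lambda_n,\ \Xi'=\Phi'\wedge\Lambda_n,\ \Phi,\Phi'\in\Dc(O).
\end{equation}
Suppose this is known. Taking adjoints gives the same limit for the self-adjoint unitary $b(f)=a(f)+a^*(f)$. Choosing $\Xi'=b(f)\Xi$ and using unitarity, we obtain $\norm{\tau_t(b(vf))\Xi-b(f)\Xi}\to0$. The operators $b(f)$ generate the polynomials and preserve $\Dc(O)$, so the proposition follows by induction on the degree.

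To prove \eqref{eq:weak}, we may take $\Phi,\Phi'$ to be normalized Slater determinants with $k$ and $k+1$ particles. Put $N=n+k$, $K=\supp f$ and
\[
f_s=e^{-2insW*\rho}f,\qquad
G(s)=\langle\Xi'(s),a^*(f_s)\Xi(s)\rangle=\sqrt{N+1}\,\langle\Xi'(s),f_s\otimes\Xi(s)\rangle .
\]
Since $f_t\to vf$, we must show $G(t)-G(0)\to0$. The map $T=f_s\otimes\cdot$ satisfies the assumptions of \eqref{eq:deriv}, because $f_s\in C_c^\infty$ and $W\in L^2+L^\infty$. The terms of $\Ec_{N+1}$ that do not involve the first variable $x$ cancel. Hence $G'=iG_1+2inG_2$, where
\begin{align*}
G_1(s)&=\sqrt{N+1}\,\langle\Xi'(s),(h\otimes\one)(f_s\otimes\Xi(s))\rangle\quad\text{(in the form sense)},\\
G_2(s)&=\sqrt{N+1}\,\Bigl\langle\Xi'(s),\Bigl(\frac1n\sum_jW(x-y_j)-W*\rho(x)\Bigr)f_s\otimes\Xi(s)\Bigr\rangle .
\end{align*}
By dominated convergence it suffices to show two things: $G_1=o(n)$ uniformly for $0\leq ns\leq\theta$, and $G_2(\sigma/n)$ is uniformly bounded and tends to zero for each $\sigma\in[0,\theta]$.

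\emph{Case (a).} Choose $c$ such that $\tilde h=h+c\geq1$. By \eqref{eq:energy}, energy conservation and the lower bound on $W$, the expectations of $\dG(\tilde h)$ in $\Xi(s)$ and $\Xi'(s)$ are $O(n^2)$. Since $\omega(\po)+1\leq C\tilde h$, Lemma~\ref{lem:transport} applies with $E=Cn^2$.

Splitting $f_s$ at the spectral value $L$ of $\tilde h$ gives
\[
|G_1(s)|\leq|c|+L+Cn\,\norm{\tilde h^{1/2}\one_{(L,\infty)}(\tilde h)f_s}.
\]
The functions $f_s$, $0\leq ns\leq\theta$, lie in a fixed compact subset of the form domain of $h$. The last norm therefore tends to zero uniformly as $L\to\infty$, and $G_1=o(n)$.

Choose $\chi\in C_c^\infty(O;[0,1])$ equal to one on $K$. Lemma~\ref{lem:transport} gives
\begin{equation}\label{eq:local}
\sqrt{N+1}\,\norm{\one_K(x)\Xi'(s)}\leq\sqrt{k+1}+C_\chi s\sqrt E .
\end{equation}
The right side is bounded for $ns\leq\theta$. Thus
\[
|G_2(s)|\leq C\Bigl\|\Bigl(\frac1n\sum_jW(x-y_j)-W*\rho(x)\Bigr)f\otimes\Xi(s)\Bigr\|\leq C'.
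\]
For $s=\sigma/n$ we have $s\sqrt{E/N}\to0$, so $\Xi(\sigma/n)$ still has profile $\rho$ by Lemma~\ref{lem:transport}. Lemma~\ref{lem:lln}(i) now gives $G_2(\sigma/n)\to0$.

\emph{Case (b).} Here $|G_1|\leq\norm{hf_s}\leq C$. L\'evy-Leblond \cite{LL} proved that, for every $g'>0$,
\[
\sum_j\po_j^2-g'\sum_{i\neq j}|x_i-x_j|^{-1}\geq-C_{g'}N^{7/3}\qquad\text{on }\Fc_N .
\]
Consequently $H_N\geq\frac12\dG(\po^2)-CN^{7/3}$ on $\Fc_N$, and we may take $E=Cn^{7/3}$. We still have $s\sqrt{E/N}\to0$, so the profile is again $\rho$.

Choose $\zeta\in C_c^\infty(K^c;[0,1])$ equal to one on $\supp\phi$, and insert $1=\zeta(y_j)+(1-\zeta(y_j))$ in the sum in $G_2$. The kernel $f(x)W(x-y)\zeta(y)$ belongs to $C_c^\infty(\R^6)$. By Lemma~\ref{lem:lln}(ii), the terms with $\zeta$, together with $-W*\rho$, give a bounded contribution that tends to zero. The phase of $f_s$ does not affect the bound in that lemma. The remaining terms are at most
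\[
C\sqrt{N+1}\,\norm{\one_K(x)\Xi'(s)}\,\norm{(1-\zeta(y_1))\Xi(s)}
\leq Cn^{-1/2}(1+s\sqrt E)^2=O(n^{-1/6}),
\]
by \eqref{eq:local} and Lemma~\ref{lem:transport}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $L=\liminf_{t\downarrow0}\norm{\tau_t(A)-B}$. Since $W$ is not constant, $e^{-i\beta W}$ is not constant for at least one $\beta\in\{1,\sqrt2\}$. By Lemma~\ref{lem:dephase}, it suffices to prove
\begin{equation}\label{eq:shortkick}
\norm{A-\alpha_u(B)}\leq L\qquad\text{for }u=\prod_{i=1}^re^{-i\beta W(\cdot-z_i)}\text{ with distinct }z_i .
\end{equation}
Given $\varepsilon>0$, choose polynomials $A',B'$ with test functions in $C_c^\infty(\R^d\setminus\{z_1,\dots,z_r\})$ such that $\norm{A'-\alpha_u^{-1}(A)}<\varepsilon$ and $\norm{B'-B}<\varepsilon$. Take the window $r^{-1/2}\sum_i\phi^\ell(\cdot-z_i)$ and $\theta=r\beta/2$. As $\ell\to0$, the function $2\theta W*\rho$ tends to $\beta\sum_iW(\cdot-z_i)$ in $L^2_{\rm loc}$, so $v\to u$ strongly. Fix $\ell$ so small that all the test functions are supported in $O$ and $\norm{\alpha_v(A')-A}<2\varepsilon$.

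Proposition~\ref{prop:rest} gives $\norm{(A'-B')\Phi}\leq(L+3\varepsilon)\norm\Phi$ for $\Phi\in\Dc(O)$. The CAR algebra over $L^2(O)$ acts faithfully on the closure of $\Dc(O)$, so $\norm{A'-B'}\leq L+3\varepsilon$. Hence $\norm{\alpha_u^{-1}(A)-B}\leq L+5\varepsilon$, which proves \eqref{eq:shortkick}.
\end{proof}

\subsection{Clusters with bounded expansion speed}

From now until the end of Section~\ref{sec:mainproof}, we make the assumptions of Theorem~\ref{thm:main} and fix $t>0$. We also fix a window supported in the unit ball with $W*\rho\neq0$; the window $\phi^\ell$ will do for small $\ell$. Let $H_n^0$ be the Hamiltonian with $U=0$. The symbol $O(n^{-\infty})$ denotes a quantity that is $O(n^{-m})$ for every $m$, uniformly in $s\in[0,t]$.

\begin{lem}[Expansion of the cluster]\label{lem:cluster}
There are $M\geq1$ and unit vectors $\Psi_n\in\Fc_n$ in the domain of $H_n^0$ such that $\Psi_n(s)=e^{-isH_n^0}\Psi_n$ has the following properties.
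\begin{enumerate}
\item For $0\leq s\leq t$, up to a vector of norm $O(n^{-\infty})$, it is supported where
\[
\max_j|y_j|\leq M(1+ns)
\qquad\text{and, if }d\geq2,\qquad
\frac1n\sum_j|y_j|\leq M(1+\sqrt n\,s).
\]
\item For each $\sigma\geq0$, the vectors $\Psi_n(\sigma/n)$ have profile $\rho_\sigma$, where $\rho_\sigma=\rho$ if $d\geq2$ and $\rho_\sigma=\int_0^1\rho(\cdot-2\kappa\sigma r)\dd r$ if $d=1$.
\item If $d\geq2$, then $\langle\Psi_n(s),\dG(\po^2)\Psi_n(s)\rangle\leq Mn^2$. If $d=1$, then $\Psi_n=\Lambda_n$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof for $d\geq2$]
We use the wave equation method of \cite{CGT}, which gives constants independent of the dimension $dn$. For a suitable $c$, the operator $L_n=H_n^0+cn^2$ is a Schr\"odinger operator with nonnegative potential. Therefore $\cos(\lambda\sqrt{L_n})$ enlarges supports in $\R^{dn}$ by at most the Euclidean distance $|\lambda|$. For bounded potentials this is the classical finite propagation speed. The general case follows by truncating the potential and using monotone convergence of forms.

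By \eqref{eq:energy}, $\langle\Lambda_n,L_n\Lambda_n\rangle\leq E_0n^2$. Choose an even $\eta\in C_c^\infty((-b,b);[0,1])$, for some $b$, that equals one on $[-2\sqrt{E_0},2\sqrt{E_0}]$. Markov's inequality gives $\norm{\eta(\sqrt{L_n}/n)\Lambda_n}^2\geq\frac34$. Let $\Psi_n$ be the normalization of this vector. It has $L_n$-energy at most $b^2n^2$, which gives (iii).

Up to a bounded factor, $\Psi_n(s)$ equals $g(\sqrt{L_n})\Lambda_n$ with the even function $g(r)=e^{-isr^2}\eta(r/n)$. We have
\[
g(\sqrt{L_n})=\frac1{2\pi}\int\hat g(\lambda)\cos(\lambda\sqrt{L_n})\dd\lambda,
\qquad
\hat g(\lambda)=n\int e^{-in\lambda(r+nsr^2/\lambda)}\eta(r)\dd r .
\]
If $|\lambda|\geq4bns$, the derivative of $r+nsr^2/\lambda$ lies in $[\frac12,\frac32]$ on $[-b,b]$, and the second derivative has modulus at most $1/(2b)$. Integration by parts gives $|\hat g(\lambda)|\leq C_mn(n|\lambda|)^{-m}$. Hence, uniformly in sets $S_1,S_2\subset\R^{dn}$,
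\begin{equation}\label{eq:speed}
\norm{\one_{S_1}g(\sqrt{L_n})\one_{S_2}}=O(n^{-\infty})
\qquad\text{if }\dist(S_1,S_2)\geq1+4bns .
\end{equation}
Take $S_2=\{\max_j|y_j|\leq1\}$. Every point within distance $1+4bns$ of this set satisfies both inequalities in (i) for a suitable $M$, the second by Cauchy--Schwarz.

For (ii), let $X(Y)=\frac1n\sum_j\chi(y_j)-\int\chi\rho$. This function is uniformly bounded and has Lipschitz constant $O(n^{-1/2})$. The distance between $S_1=\{|X|\geq2\varepsilon\}$ and $S_2=\{|X|\leq\varepsilon\}$ thus tends to infinity. Since $\Lambda_n$ has profile $\rho$, we have $\one_{S_2^c}\Lambda_n\to0$. By \eqref{eq:speed}, $\one_{S_1}\Psi_n(\sigma/n)\to0$. As $\varepsilon>0$ is arbitrary, $X\Psi_n(\sigma/n)\to0$.
\end{proof}

On the line the kinetic energy of the cluster is of order $n^3$, so the total energy gives too weak a bound on the speed. We instead follow one particle with a monotone propagation observable, in the spirit of \cite{APSS}.

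\begin{proof}[Proof for $d=1$]
Let $\Psi_n=\Lambda_n$. Write $W(x)=\int\tilde W(q)e^{iqx}\dd q$; all moments of $|\tilde W|$ are finite. Fix $s\in(0,t]$ and $m>1$, and put
\[
R=1+ns,\qquad M_0=3+2\kappa,\qquad M_1=1+4\int|q\tilde W(q)|\dd q .
\]
For $0\leq r\leq s$ and a fixed sign, define
\[
Z_r=y_1+2(s-r)\po_1,\qquad T_r=\frac{\sqrt n}{R}\bigl(\pm Z_r-M_0R-M_1nsr\bigr).
\]
Let $g(\lambda)=(1+|\lambda|)^{-m}$ and $G(\lambda)=\int_{-\infty}^\lambda g$. Since $g(\lambda')\leq(1+|\lambda-\lambda'|)^mg(\lambda)$,
\begin{equation}\label{eq:G}
|G(\lambda+a)-G(\lambda)|\leq|a|(1+|a|)^m\sqrt{g(\lambda+a)g(\lambda)} .
\end{equation}

Write $\langle\cdot\rangle_r$ for the expectation in $\Psi_n(r)$. The observable $Z_r$ is conserved by the free evolution, and the interaction is bounded. Differentiation in the interaction picture gives
\begin{equation}\label{eq:mono}
\frac{\mathrm d}{\mathrm dr}\langle G(T_r)\rangle_r
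=-\frac{M_1n^{3/2}s}{R}\langle g(T_r)\rangle_r
+2i\sum_{j\geq2}\int\tilde W(q)\,\langle[e_{q,j},G(T_r)]\rangle_r\dd q,
\end{equation}
where $e_{q,j}=e^{iq(y_1-y_j)}$. We have $e_{q,j}^*T_re_{q,j}=T_r+a$ with $|a|\leq2\sqrt n\,s|q|/R\leq2|q|/\sqrt n$. By \eqref{eq:G}, for some $D$ with $\norm D\leq|a|(1+|a|)^m$,
\[
[G(T_r),e_{q,j}]=e_{q,j}\bigl(G(T_r+a)-G(T_r)\bigr)=g(T_r)^{1/2}e_{q,j}D\,g(T_r)^{1/2}.
\]
The last term in \eqref{eq:mono} therefore has modulus at most
\[
\frac{4n^{3/2}s}{R}\,\langle g(T_r)\rangle_r\int|q\tilde W(q)|\bigl(1+2|q|/\sqrt n\bigr)^m\dd q .
\]
So $\langle G(T_r)\rangle_r$ is nonincreasing once $n\geq n_0(m)$.

The distribution of $Z_0$ in $\Lambda_n$ has density
\begin{equation}\label{eq:freedensity}
\frac1n\sum_{j=1}^n|e^{-is\po^2}\phi|^2(y-2\kappa js).
\end{equation}
Integration by parts in the free kernel gives $|e^{-is\po^2}\phi(y)|\leq C_ls^{-1/2}(s/(|y|-1))^l$ for $|y|\geq2$ and every $l$. Since $s/R\leq1/n$, the density \eqref{eq:freedensity} has mass $O(n^{-\infty})$ outside $|y|\leq(M_0-1)R$. Thus
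\[
\langle G(T_s)\rangle_s\leq\langle G(T_0)\rangle_0\leq G(-\sqrt n)+O(n^{-\infty})\leq C_mn^{(1-m)/2}.
\]
Set $M=M_0+M_1t$, which does not depend on $m$. Then $G(T_s)\geq G(0)>0$ where $\pm y_1\geq MR$. Summing over both signs and all particles proves (i).

For (ii), the same computation with $\chi(Z_r)$ in place of $G(T_r)$, using $\norm{[e_{q,j},\chi(Z_r)]}\leq2s|q|\norm{\chi'}_\infty$, gives
\[
\norm{e^{isH_n^0}\chi(y_1)e^{-isH_n^0}-\chi(y_1+2s\po_1)}\leq C_\chi ns^2 .
\]
This tends to zero for $s=\sigma/n$. In $\Lambda_n$, the observable $\frac1n\dG(\chi(y+2s\po))$ has variance $O(1/n)$. By \eqref{eq:freedensity}, its mean tends to $\int\chi\rho_\sigma$.
\end{proof}

\subsection{The moving cluster and the cross-interaction}

For $w,z\in\R^d$, put $\xi_n=nw/2$ and
\[
\Psi_n^z(s,Y)=e^{i\xi_n\cdot\sum_jy_j-in|\xi_n|^2s}\,\Psi_n(s,y_1-z-nsw,\dots,y_n-z-nsw).
\]
By Galilei invariance, $\Psi_n^z(s)$ lies in the domain of $H_n^0$ and solves $i\partial_s\Psi_n^z=H_n^0\Psi_n^z$.

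We call a sequence of unit vectors $\Xi_n$ \emph{invisible} if $a(f)\Xi_n\to0$ for all $f\in\fh$, or equivalently for $f$ in a dense set. By normal ordering, the corresponding states on $\Af$ then converge to the vacuum state. Hence
\begin{equation}\label{eq:invisible}
\langle\Phi'\wedge\Xi_n,A(\Phi\wedge\Xi_n)\rangle\to\langle\Phi',A\Phi\rangle,
\qquad A\in\Af,\quad\Phi,\Phi'\in\Dc .
\end{equation}

\begin{lem}[Choice of the velocity]\label{lem:invisible}
There are $w$ with $|w|\geq2M$, positive if $d=1$, and a subsequence along which $\Psi_n^z(0)$ and $\Psi_n^z(t)$ are invisible for every $z$.
\end{lem}

\begin{proof}
If $|w|\geq2M$, then by Lemma~\ref{lem:cluster}(i) all particles of $\Psi_n^z(t)$ lie outside any given compact set, up to an error $O(n^{-\infty})$. So this sequence is invisible.

At time zero it suffices to treat $z=0$. Let $f\in C_c^\infty$. For $d=1$ take $w=2M$. Then
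\[
\norm{a(f)\Psi_n^0(0)}^2=\sum_{j=1}^n|\langle f,e^{i(\xi_n+\kappa j)y}\phi\rangle|^2\to0 .
\]
For $d\geq2$, Plancherel's theorem gives
\[
\int_{\R^d}\norm{a(e^{-inw\cdot y/2}f)\Psi_n}^2\dd w
=\Bigl(\frac{4\pi}{n}\Bigr)^d\langle\Psi_n,\dG(|f|^2)\Psi_n\rangle\leq C\norm f_\infty^2\,n^{1-d}.
\]
Along a diagonal subsequence, the integrand tends to zero for almost every $w$ and all $f$ in a countable dense subset of $\fh$. Choose such a $w$ with $|w|\geq2M$.
\end{proof}

We fix this $w$ and this subsequence. For $V\in L^2+L^\infty$, define the mean field at time $\sigma/n$ and the fluctuation around it by
\[
m_\sigma^V(x)=\int V(y+\sigma w-x)\rho_\sigma(y)\dd y,
\qquad
\Delta_{n,\sigma}^{V,z}(x,Y)=\frac1n\sum_{j=1}^nV(y_j-x)-m_\sigma^V(x-z).
\]
The next lemma shows that the fluctuation is negligible, even after antisymmetrization. While the cluster overlaps the added particle in space, we separate the two in momentum. The count of exceptional particles used for this is in the spirit of \cite{PP}.

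\begin{lem}[Cross-interaction]\label{lem:cross}
Fix $z\in\R^d$ and a compact set $K$. Let $\mathcal S$ be a set of test functions supported in $K$ that is bounded in every $C^m$-norm. Then, as $n\to\infty$,
\begin{align}
\int_0^{nt}\norm{\Delta_{n,\sigma}^{V,z}\,\one_K\otimes\Psi_n^z(\sigma/n)}\dd\sigma&\to0,\qquad V\in\{U,W\},\label{eq:cross1}\\
\int_0^{nt}\sup_{f\in\mathcal S}\norm{J\bigl[\Delta_{n,\sigma}^{W,z}\,f\otimes\Psi_n^z(\sigma/n)\bigr]}\dd\sigma&\to0 .\label{eq:cross2}
\end{align}
\end{lem}

\begin{proof}
By translation we may take $z=0$. Write $\Psi=\Psi_n^0(\sigma/n)$ and $\Delta^V=\Delta^{V,0}_{n,\sigma}$. We show that both integrands are at most $C\langle\sigma\rangle^{-1-\delta}$ and tend to zero for fixed $\sigma$. Note that
\begin{equation}\label{eq:unif}
\int_K|\Delta^V(x,Y)|^2\dd x\leq C\qquad\text{uniformly in }n,\sigma,Y .
\end{equation}

\emph{Large $\sigma$.} By \eqref{eq:unif} and $\norm J\leq\sqrt{n+1}$, we may restrict $\Psi$ to the translate of the set in Lemma~\ref{lem:cluster}(i). The error is $O(n^{-\infty})$, hence $O(\langle\sigma\rangle^{-2})$ because $\sigma\leq nt$.

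On this set, for $x\in K$, the points $y_j-x$ lie in the ball of radius $M\sigma+C$ about $\sigma w$. So do the points $y+\sigma w-x$ with $y\in\supp\rho_\sigma$. For $\sigma\geq\sigma_0(K)$, this ball has distance at least $\sigma/2$ from the origin. The part $V_{\rm s}$ therefore contributes $O(\sigma^{-1-\delta})$ to $\Delta^V$. If $d\geq2$, we compare all values of $V_{\rm l}$ with $V_{\rm l}(\sigma w)$. The second inequality of Lemma~\ref{lem:cluster}(i) bounds their contribution by
\[
C\sigma^{-3/2-\delta}\bigl(1+\sigma/\sqrt n\bigr)\leq C'\sigma^{-1-\delta},
\]
again because $\sigma\leq nt$. Finally, no $y_j$ lies in $K$, so $J$ acts isometrically. This bounds both integrands for $\sigma\geq\sigma_0$.

\emph{Bounded $\sigma$.} The integrand of \eqref{eq:cross1} is bounded by \eqref{eq:unif}. It tends to zero by Lemmas~\ref{lem:cluster}(ii) and~\ref{lem:lln}(i). If $W$ has an integrable Fourier transform, the same holds for \eqref{eq:cross2} by Lemma~\ref{lem:lln}(ii). This settles $d=1$.

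For $d\geq2$, the potential $W$ is a limit of test functions in the norm $\norm\cdot_*$ of $L^2+L^\infty$. It thus suffices to prove
\begin{equation}\label{eq:exchange}
\norm{J[\Delta^Vf\otimes\Psi]}\leq C\norm V_*,\qquad V\in L^2+L^\infty,\quad f\in\mathcal S,
\end{equation}
uniformly in $n$ and $\sigma$. The mean-field term is $a^*(m_\sigma^Vf)\Psi$ and satisfies this bound. For the other term, define $T\colon\fh\to\fh\otimes\fh$ by $(Tg)(x,y)=f(x)V(y-x)g(y)$. Then
\begin{equation}\label{eq:T}
\norm T\leq\norm V_*\max\{\norm f_2,\norm f_\infty\}.
\end{equation}
For a unit vector $\Xi\in\Fc_{n+1}$, antisymmetry gives
\begin{equation}\label{eq:pairing}
\Bigl\langle\Xi,J\Bigl[\frac1n\sum_jV(y_j-x)f\otimes\Psi\Bigr]\Bigr\rangle=\sqrt{n+1}\,\langle\Xi,(T\otimes\one)\Psi\rangle .
\end{equation}

Let $P$ be the projection onto momenta with $|p-\xi_n|\leq|\xi_n|/4$, and put $Q=\one-P$ and $\mathcal N_Q=\dG(Q)$. Lemma~\ref{lem:cluster}(iii) implies
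$\langle\Psi,\mathcal N_Q\Psi\rangle\leq16Mn^2/|\xi_n|^2\leq C$. We insert into \eqref{eq:pairing} the decomposition
\[
T=TQ+(P\otimes P)TP+(Q\otimes P+P\otimes Q+Q\otimes Q)TP .
\]

The term $TQ$ contributes at most $\sqrt{n+1}\,\norm T\,(\langle\Psi,\mathcal N_Q\Psi\rangle/n)^{1/2}\leq C\norm T$.

For the second term, write $f=f_1+f_2$, where $\hat f_1$ is the restriction of $\hat f$ to $|p|\leq|\xi_n|/8$. The total momentum of $f_1\otimes Pg$ has modulus at most $\frac{11}8|\xi_n|$, and multiplication by $V(y-x)$ conserves total momentum. On the range of $P\otimes P$ its modulus is at least $\frac32|\xi_n|$. So $f_1$ does not contribute. Since $\norm{f_2}_2+\norm{f_2}_\infty=O(n^{-\infty})$ uniformly on $\mathcal S$, the contribution of $f_2$ is $O(n^{-\infty})\norm V_*$ by \eqref{eq:T}.

Each of the last three terms raises $\mathcal N_Q$ by a fixed number $a\in\{1,2\}$ and has a factor $Q$ on the left. Let $\Psi_{(l)},\Xi_{(l)}$ be the components with $\mathcal N_Q=l$. Applying $Q$ in one variable multiplies the norm of $\Xi_{(l)}$ by $(l/(n+1))^{1/2}$. Each of these terms therefore contributes at most
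\[
\norm T\sum_l\sqrt{l+a}\,\norm{\Xi_{(l+a)}}\norm{\Psi_{(l)}}
\leq\norm T\,\norm{(\mathcal N_Q+2)^{1/2}\Psi}\leq C\norm T .
\]
This proves \eqref{eq:exchange}.
\end{proof}

The cluster may cross singularities of $U$. We handle this by averaging over its initial position. Translating the variables gives
\[
\norm{\Delta_{n,\sigma}^{U,z}(0,\cdot)\Psi_n^z(\sigma/n)}=\norm{\Delta_{n,\sigma}^{U,0}(-z,\cdot)\Psi_n^0(\sigma/n)}.
\]
By \eqref{eq:cross1} and Cauchy--Schwarz, the integral of this quantity over $\sigma\in[0,nt]$ tends to zero in $L^1_{\rm loc}(\mathrm dz)$. After passing to a further subsequence, there is thus a set $Z\subset\R^d$ with null complement such that
\begin{equation}\label{eq:external}
\int_0^t\norm{\bigl(\dG(U)-n\,m_{ns}^U(-z)\bigr)\Psi_n^z(s)}\dd s\to0
\qquad\text{for all }z\in Z .
\end{equation}

\subsection{Proof of the main theorem}\label{sec:mainproof}

We first identify the phase. Write $m_\sigma=m_\sigma^W$. For every multi-index $\beta$, locally uniformly in $x$,
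\begin{equation}\label{eq:mdecay}
|\partial_x^\beta(m_\sigma(x)-m_\sigma(0))|\leq C_\beta\langle\sigma\rangle^{-1-\delta}.
\end{equation}
Indeed, derivatives can be moved onto $\rho_\sigma$, whose derivatives are bounded in $L^1\cap L^2$ uniformly in $\sigma$. For large $\sigma$, the potential is evaluated only at distance at least $\sigma/2$ from the origin. In the long-range part we leave one derivative, or the difference, on $W_{\rm l}$. Hence
\[
F(x)=2\int_0^\infty\bigl(m_\sigma(x)-m_\sigma(0)\bigr)\dd\sigma
\]
is smooth.

If $d\geq2$, then $m_\sigma(x)=W*\rho(x-\sigma w)$. If $d=1$, it is the average of this expression over the velocities $w+2\kappa r$, $r\in[0,1]$. Since $W*\rho$ vanishes at infinity,
\[
w\cdot\nabla F=2\,W*\rho\quad(d\geq2),
\qquad
F'=2\,W*\rho\int_0^1\frac{\mathrm dr}{w+2\kappa r}\quad(d=1).
\]
As $W*\rho\neq0$, the function $e^{-iF}$ is not constant.

Put $\gamma(\sigma)=2\int_0^\sigma m_{\sigma'}(0)\dd\sigma'$. Passing to a subsequence once more, we may assume that $e^{-i\gamma(nt)}$ converges to a number $\lambda$ of modulus one. For $z\in Z$, define
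\[
u_z=\lambda e^{-iF(\cdot-z)},\qquad
\widetilde\Psi_n(s)=\exp\Bigl(-i\int_0^{ns}m_\sigma^U(-z)\dd\sigma\Bigr)\Psi_n^z(s).
\]

\begin{prop}[Phase generated by a departing cluster]\label{prop:moving}
Let $z\in Z$, $\Phi\in\Dc$ and $\varepsilon>0$. There is $\Phi_\varepsilon\in\Dc$ such that
\[
\norm{\Phi_\varepsilon-e^{-it\Hb}\Gamma(u_z)\Phi}\leq\varepsilon,
\qquad
\limsup_n\norm{e^{-it\Hb}\bigl(\Phi\wedge\widetilde\Psi_n(0)\bigr)-\Phi_\varepsilon\wedge\widetilde\Psi_n(t)}\leq\varepsilon .
\]
\end{prop}

\begin{proof}
By linearity we may assume $\Phi\in\Dc_k:=\Dc\cap\Fc_k$.

We use the following theorem \cite[Theorem~X.29]{RS2}. If $0\leq V_1\in L^2_{\rm loc}$ and the real potential $V_2$ is $\Delta$-bounded with relative bound less than one, then $-\Delta+V_1+V_2$ is essentially self-adjoint on $C_c^\infty$. This applies to every $H_N$. Consequently, the domain of $H_N$ consists of all $L^2$-functions whose image under \eqref{eq:Hn}, taken in the sense of distributions, lies in $L^2$. Approximating test functions by sums of tensor products and antisymmetrizing also shows that $\Dc_k$ is a core for $H_k$ on $\Fc_k$.

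\emph{The approximate solution.} There is a continuous, piecewise linear curve $\Theta\colon[0,t]\to\Dc_k$ with
\begin{equation}\label{eq:Theta}
\Theta(0)=\Gamma(e^{-iF(\cdot-z)})\Phi,\qquad\int_0^t\norm{(i\partial_s-H_k)\Theta(s)}\dd s\leq\varepsilon .
\end{equation}
To obtain it, note that the exact solution with this initial value is continuous in the graph norm. Interpolate it linearly on a fine partition. Then replace all nodes after the first by elements of $\Dc_k$ that are close in the graph norm.

The vectors $\Theta(s)$ and $\partial_s\Theta(s)$ are linear combinations, with bounded coefficients, of finitely many fixed products $f_1\wedge\dots\wedge f_k$. Let $K$ be a compact set containing the supports of these orbitals. Define
\[
v_\sigma(x)=\exp\Bigl(iF(x-z)-2i\int_0^\sigma m_{\sigma'}(x-z)\dd\sigma'\Bigr),
\qquad\Theta_n(s)=\Gamma(v_{ns})\Theta(s).
\]
Then $\Theta_n(0)=\Phi$. By \eqref{eq:mdecay},
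\begin{equation}\label{eq:v}
e^{i\gamma(\sigma)}v_\sigma=1+O(\langle\sigma\rangle^{-\delta})\qquad\text{in }C^m(K)\text{ for every }m .
\end{equation}
In particular, the orbitals $v_\sigma f_i$ form a set $\mathcal S$ as in Lemma~\ref{lem:cross}.

A direct computation gives
\begin{equation}\label{eq:residual}
(i\partial_s-H_{k+n})\bigl(\Theta_n\wedge\widetilde\Psi_n\bigr)=R_1-R_2-R_3,
\end{equation}
where
\begin{align*}
R_1&=\bigl(\Gamma(v_{ns})\,i\partial_s\Theta-H_k\Theta_n\bigr)\wedge\widetilde\Psi_n,\\
R_2&=\Theta_n\wedge\bigl(\dG(U)-n\,m_{ns}^U(-z)\bigr)\widetilde\Psi_n,\\
R_3&=2n\,J\Bigl[\sum_{i=1}^k\Delta_{n,ns}^{W,z}(x_i,Y)\,\Theta_n\otimes\widetilde\Psi_n\Bigr].
\end{align*}
For large $n$ and almost every $s$, these vectors are in $L^2$; for $R_2$ this follows from \eqref{eq:external}. The description of the domain above then shows that \eqref{eq:residual} holds in the operator sense.

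\emph{The terms $R_2$ and $R_3$.} The operator $\Theta_n(s)\wedge\cdot$ is a polynomial in creation operators and is bounded uniformly in $n$ and $s$. Hence $\int_0^t\norm{R_2}\dd s\to0$ by \eqref{eq:external}.

A product $g_1\wedge\dots\wedge g_k$ occurring in $\Theta_n(s)$ has $g_i\in\mathcal S$. Its contribution to $R_3$ is
\[
2n\sum_{i=1}^k(-1)^{k-i}\Bigl(\prod_{l\neq i}a^*(g_l)\Bigr)J\bigl[\Delta_{n,ns}^{W,z}\,g_i\otimes\widetilde\Psi_n\bigr].
\]
Substituting $\sigma=ns$ and using \eqref{eq:cross2}, we obtain $\int_0^t\norm{R_3}\dd s\to0$.

\emph{The term $R_1$.} Its first factor is a sum of a fixed number of products $g_1\wedge\dots\wedge g_k$ and $G\wedge g_3\wedge\dots\wedge g_k$, with $g_i\in\fh$ and $G\in\Fc_2$ uniformly bounded. For $\Psi\in\Fc_N$ and $\Xi\in\Fc_{N+2}$,
\[
|\langle\Xi,G\wedge\Psi\rangle|
=\sqrt{\tfrac{N+2}2}\,\Bigl|\int\langle\Xi(x,\cdot),a^*(G(x,\cdot))\Psi\rangle\dd x\Bigr|
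\leq\sqrt{\tfrac{N+2}2}\,\norm\Xi\norm G\norm\Psi .
\]
Thus $\norm{R_1}\leq C\sqrt n$. For fixed $\sigma_0$, the interval $[0,\sigma_0/n]$ therefore contributes $O(n^{-1/2})$ to the time integral.

Choose $\sigma_0$ so large that, for $ns\geq\sigma_0$, the cluster has no particle in $K$, up to an error $O(n^{-\infty})$. This is possible by Lemma~\ref{lem:cluster}(i). The first factor of $R_1$ is supported in $K^k$. So $J$ is isometric on the main part, and its polynomially bounded norm is harmless on the error. Hence
\[
\norm{R_1}\leq\norm{(i\partial_s-H_k)\Theta}+\norm{[H_k,\Gamma(v_{ns})]\Theta}+O(n^{-\infty}).
\]
Only the Laplacian contributes to the commutator, which is $O((ns)^{-\delta})$ by \eqref{eq:v}. With \eqref{eq:Theta} we get $\limsup_n\int_0^t\norm{R_1}\dd s\leq\varepsilon$.

\emph{Conclusion.} Duhamel's formula and \eqref{eq:residual} give
\[
\limsup_n\norm{e^{-it\Hb}\bigl(\Phi\wedge\widetilde\Psi_n(0)\bigr)-\Theta_n(t)\wedge\widetilde\Psi_n(t)}\leq\varepsilon .
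\]
By \eqref{eq:v}, $v_{nt}f_i\to\lambda f_i$ for each orbital. We may therefore replace $\Theta_n(t)$ by $\Phi_\varepsilon:=\lambda^k\Theta(t)$. Duhamel's formula and \eqref{eq:Theta} give $\norm{\Phi_\varepsilon-e^{-itH_k}\Gamma(u_z)\Phi}\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z\in Z$ and $\Phi,\Phi'\in\Dc$. Both $\widetilde\Psi_n(0)$ and $\widetilde\Psi_n(t)$ are invisible by Lemma~\ref{lem:invisible}. Apply Proposition~\ref{prop:moving} to $\Phi$ and $\Phi'$, use \eqref{eq:invisible} for both sequences, and let $\varepsilon\to0$. This gives
\[
\bigl\langle\Phi'\wedge\widetilde\Psi_n(0),(\tau_t(A)-B)\bigl(\Phi\wedge\widetilde\Psi_n(0)\bigr)\bigr\rangle
\to\bigl\langle\Phi',\bigl(\Gamma(u_z)^*\tau_t(A)\Gamma(u_z)-B\bigr)\Phi\bigr\rangle .
\]
By \eqref{eq:invisible}, the norms of $\Phi'\wedge\widetilde\Psi_n(0)$ and $\Phi\wedge\widetilde\Psi_n(0)$ tend to $\norm{\Phi'}$ and $\norm\Phi$. Since $\Dc$ is dense,
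\begin{equation}\label{eq:key}
\norm{\tau_t(A)-\alpha_{u_z}(B)}\leq\norm{\tau_t(A)-B}
\qquad\text{for all }A,B\in\Af,\ z\in Z .
\end{equation}

Because $\alpha_{u_z}(B)$ again belongs to $\Af$, we can iterate \eqref{eq:key}. It thus holds with $u_z$ replaced by any finite product $u_{z_1}\cdots u_{z_r}$ with $z_i\in Z$. By Lemma~\ref{lem:dephase}(i), applied to $e^{-iF}$, some sequence of such products tends weakly to zero; the powers of $\lambda$ do not affect this. Lemma~\ref{lem:dephase}(ii) now yields
\[
\norm{A-\vac B\one}=\norm{\tau_t(A)-\vac B\one}\leq\norm{\tau_t(A)-B}.\qedhere
\]
\end{proof}

\subsection{Non-invariance}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Taking the infimum over $B$ in \eqref{eq:main} gives $\dist(\tau_t(A),\Af)\geq\dist(A,\C\one)$. Scalar $B$ give the reverse inequality.

(ii) By \eqref{eq:main},
\[
|\varphi(A)+\vac B|\leq\norm{A+\vac B\one}\leq\norm{\tau_t(A)+B}.
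\]
So $\tau_t(A)+B\mapsto\varphi(A)+\vac B$ is a well-defined unital functional of norm one on $\tau_t(\Af)+\Af$. Any norm-preserving extension to $\mathcal B(\Fc)$ is a state with the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
Let $\mathcal A\subset\Af$ be countable and dense. For $A,B\in\mathcal A$ and rational $c<\frac12\norm{A-\vac A\one}$, put
\[
\mathcal T_{A,B,c}=\{t\in\R:\norm{\tau_t(A)-B}\leq c\}.
\]
Any two points $t,t'$ of this set satisfy $\norm{\tau_{t-t'}(A)-A}\leq2c<\norm{A-\vac A\one}$. By Theorem~\ref{thm:short}, the distances between distinct points are bounded away from zero, so the set is countable. Let $\mathcal T$ be the union of these countably many sets. For $t\notin\mathcal T$ we have $\norm{\tau_t(A)-B}\geq\frac12\norm{A-\vac A\one}$ for all $A,B\in\mathcal A$, and by density for all $A,B\in\Af$.
\end{proof}

\begin{thebibliography}{GNRS20}

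\bibitem[APSS21]{APSS} J.~Arbunich, F.~Pusateri, I.~M.~Sigal and A.~Soffer. Maximal speed of quantum propagation. \emph{Lett. Math. Phys.} 111 (2021). arXiv:2011.04570.

\bibitem[BR97]{BR2} O.~Bratteli and D.~W.~Robinson. \emph{Operator Algebras and Quantum Statistical Mechanics 2}. 2nd ed. Springer, 1997.

\bibitem[Buc18]{Buc} D.~Buchholz. The resolvent algebra of non-relativistic Bose fields: observables, dynamics and states. \emph{Commun. Math. Phys.} 362 (2018).

\bibitem[CGT82]{CGT} J.~Cheeger, M.~Gromov and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17 (1982).

\bibitem[EW95]{EW} V.~Enss and R.~Weder. The geometrical approach to multidimensional inverse scattering. \emph{J. Math. Phys.} 36 (1995).

\bibitem[FV74]{FV} M.~Fannes and A.~Verbeure. On the time evolution automorphisms of the CCR-algebra for quantum mechanics. \emph{Commun. Math. Phys.} 35 (1974).

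\bibitem[GNRS20]{GNRS} M.~Gebert, B.~Nachtergaele, J.~Reschke and R.~Sims. Lieb--Robinson bounds and strongly continuous dynamics for a class of many-body fermion systems in $\R^d$. \emph{Ann. Henri Poincar\'e} 21 (2020). arXiv:1912.12552.

\bibitem[HLS25]{HLS} B.~Hinrichs, M.~Lemm and O.~Siebert. On Lieb--Robinson bounds for a class of continuum fermions. \emph{Ann. Henri Poincar\'e} 26 (2025).

\bibitem[LLS26]{LLS} M.~Lemm, H.~Lu and H.~P.~Singh. Lieb--Robinson bound for one-dimensional continuum fermions. arXiv:2611.11655 (2026).

\bibitem[L\'ev69]{LL} J.-M.~L\'evy-Leblond. Nonsaturation of gravitational forces. \emph{J. Math. Phys.} 10 (1969).

\bibitem[NT90]{NT} H.~Narnhofer and W.~Thirring. Quantum field theories with Galilei-invariant interactions. \emph{Phys. Rev. Lett.} 64 (1990).

\bibitem[PP16]{PP} S.~Petrat and P.~Pickl. A new method and a new scaling for deriving fermionic mean-field dynamics. \emph{Math. Phys. Anal. Geom.} 19 (2016).

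\bibitem[RS75]{RS2} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}. Academic Press, 1975.

\bibitem[Sie24]{Sie24} O.~Siebert. On the thermodynamic limit of interacting fermions in the continuum. arXiv:2409.10495 (2024).

\bibitem[Sie26]{Sie26} O.~Siebert. Discontinuity of continuum fermion dynamics. arXiv:2609.34402 (2026).

\end{thebibliography}

\end{document}
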